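\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\theoremstyle{remark}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]

\title{Quantum curves from a Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

By a quantum curve we mean a solution of $[P,Q]=\hbar$ in ordinary
differential operators. A theorem of Schwarz recovers such curves from a
polynomial matrix, the companion matrix, and shows that their moduli space is
the same for all $\hbar$.

We give a short proof of this theorem. The operators are written down from the
solution of a quadratic system of ordinary differential equations whose initial
value is the companion matrix. The same proof covers operators with matrix
coefficients.

\section{Introduction}

By a quantum curve we mean, as in \cite{S}, a solution of $[P,Q]=\hbar$ in
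ordinary differential operators. If $Q$ is monic of order $q$, the curve has a
polynomial $q\times q$ companion matrix. The main theorem of \cite{S}
(Theorem 2.4, which goes back to \cite{SCH}) reverses this: a polynomial matrix
whose suitably weighted leading coefficient has distinct eigenvalues is the
companion matrix of $q$ quantum curves.

The earlier proofs known to us \cite{SCH}, \cite{S}, \cite{LS} have two stages.
First one solves a linear system at an irregular singular point, by formal
diagonalization or by a perturbative recursion, and obtains a point of the Sato
Grassmannian. Then one returns to differential operators. This requires the
algebra of pseudodifferential operators, Sato's correspondence between dressing
operators and the Grassmannian, and a criterion for a pseudodifferential
operator to be differential.

Our aim is a proof that needs neither stage. We look for $Q$ as a product of $q$
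first order factors. Then $PQ$ is reached from $P$ in $q$ steps, and each step
differentiates the coefficients only once. The requirement that the last step
end at $QP+\hbar$ is a first order system for finitely many functions, and the
companion matrix is its initial value. We use only the Leibniz rule and the
power series solution of such a system. The matrix version of the theorem
(\cite{S}, Theorem 2.6) needs no new argument.

One point in the statement requires care. In \cite{SCH} the degree $p$ of the
leading term is coprime to $q$, while in \cite{S} this condition is not written.
We show that when it fails there is no quantum curve with the given matrix at
all (Theorem \ref{sharp}). Thus we prove the theorem in every case in which it
is true.

Our system is a form of the flatness condition that Moore \cite{M} attached to
the string equation, and the factorization of $Q$ is the Miura transformation
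\cite{KW}, \cite{DS}. The last section explains what is taken from these and
related papers.

\section{Differential operators. Companion matrices.}

Fix $\hbar\in\mathbb C$. We write differential operators as finite sums
$A=\sum D^ka_k(x)$, where $D=d/dx$ and the coefficients
$a_k\in\mathbb C[[x]]$ stand on the right. The Leibniz rule reads $aD=Da-a'$. An
operator of order $q$ is monic if $a_q=1$, and normalized if in addition
$a_{q-1}=0$. We let operators act on $\mathbb C[z]$ by $D\mapsto z$,
$x\mapsto-d/dz$, and denote this action by a dot. In particular,
$$A\cdot 1=\sum z^ka_k(0),\qquad (Aa)\cdot 1=(A\cdot 1)\,a(0)
\quad\text{for } a\in\mathbb C[[x]].$$

Let $Q$ be normalized of order $q\geq2$.\footnote{For $q=1$ the only pair with
companion matrix $M$ is $Q=D$, $P=M(D)-\hbar x$.} Take polynomials
$v_i=c_iz^i+(\text{lower terms})$ with $c_i\neq0$, $0\leq i<q$, and continue the
sequence by $v_{k+q}=Q\cdot v_k$. Since $\deg v_k=k$, we get a basis of
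$\mathbb C[z]$. A polynomial matrix $M$ is a {\it companion matrix} of $(P,Q)$
if $P\cdot v_i=\sum_jM_i^j(Q)\cdot v_j$ for some such choice of
$v_0,\dots,v_{q-1}$.\footnote{This is one of the two equivalent definitions in
\cite{S}. The other transports the $v_i$ by a dressing operator, which does not
change their leading terms.} If we define numbers $m_i^k$ by
$\sum_jM_i^j(z^q)z^j=\sum_km_i^kz^k$, the condition becomes
\begin{equation}\label{comp}
P\cdot v_i=\sum_kv_k\,m_i^k,\qquad 0\leq i<q.
\end{equation}

Let $\sigma z^p$ be the leading term of the matrix $z^{j-i}M_i^j(z^q)$. The
number $m_i^k$ enters this matrix in row $i$ and column $k\bmod q$, multiplied
by $z^{k-i}$. Hence $m_i^k=0$ for $k>i+p$, and, as in \cite{SCH}, $\sigma$ is a
weighted shift: it has the entries $w_i=m_i^{i+p}$ in the places
$(i,\,i+p\bmod q)$ and zeros elsewhere. The indices of $c$ and $w$, and of $b$
and $u$ below, are read modulo $q$.

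We will use one fact about differential equations. A system $f'=\Phi(f)$ with
polynomial $\Phi$ and prescribed $f(0)$ has exactly one solution
$f=\sum f_lx^l$ in formal power series. Indeed, the coefficient of $x^l$ in the
system expresses $(l+1)f_{l+1}$ as a polynomial in $f_0,\dots,f_l$.

\begin{thm}[Schwarz]\label{main}
Suppose that $\sigma$ has $q$ distinct eigenvalues and $\gcd(p,q)=1$. For each
eigenvalue $\lambda$ there are differential operators $P=\lambda D^p+\cdots$ and
$Q$, with $Q$ normalized of order $q$, such that $[P,Q]=\hbar$ and $M$ is a
companion matrix of $(P,Q)$. In particular, there are $q$ different pairs with
companion matrix $M$.
\end{thm}

{\it Rescaling.} The shift $i\mapsto i+p$ is a single cycle on $\mathbb Z/q$, so
the characteristic polynomial of $\sigma$ is $t^q-w_0\cdots w_{q-1}$. Its roots
are distinct, so $\lambda$ and all $w_i$ are non-zero. From $w_0\neq0$ and
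coprimality we get $p\geq1$. An eigenvector $(c_i)$ satisfies
\begin{equation}\label{eig}
w_ic_{i+p}=\lambda c_i,
\end{equation}
so none of its components vanishes. Dividing $P$ and $\hbar$ by $\lambda$, and
$v_k$ by $c_k$, replaces $m_i^k$ in (\ref{comp}) by $m_i^kc_k/(\lambda c_i)$. We
may therefore assume that $m_i^{i+p}=1$ for all $i$, and look for monic $P$ and
monic $v_i$.

{\it The Cauchy problem.} The unknowns are power series $a_n^k(x)$ with
$0\leq n<q$ and $0\leq k<n+p$. For these $n$ put $a_n^{n+p}=1$, and $a_n^k=0$ if
$k<0$ or $k>n+p$. For $n=q$ put
\begin{equation}\label{close}
a_q^k=a_0^{k-q}+\hbar\,\delta_{k,0}.
\end{equation}
Write $b_n=a_n^{n+p-1}$ and note that $b_q=b_0$. Define $u_0,\dots,u_{q-1}$ by
\begin{equation}\label{u}
u_{n+p}-u_n=b_{n+1}-b_n,\qquad u_0+\dots+u_{q-1}=0.
\end{equation}
The prescribed differences lie along a single cycle and add up to zero. So
(\ref{u}) has a unique solution, and each $u_n$ is a fixed linear combination of
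the $b_i$. Now let $a_n^k$ be the solution of the quadratic system
\begin{equation}\label{ode}
(a_n^k)'=a_n^{k-1}-a_{n+1}^k+u_ka_n^k-a_n^ku_n,\qquad a_n^k(0)=m_n^k,
\end{equation}
where $0\leq n<q$ and $0\leq k<n+p$. Then (\ref{ode}) holds for all $k\geq0$:
the differential equation is (\ref{u}) for $k=n+p$, it is $0=1-1$ for
$k=n+p+1$, and it is $0=0$ for larger $k$.

{\it The operators.} Put $E_0=1$ and
$$E_k=(D-u_0)(D-u_1)\cdots(D-u_{k-1}),\qquad F_n=\sum_kE_ka_n^k,\qquad
Q=E_q,\qquad P=F_0.$$
The operator $P$ is monic of order $p$. The operator $Q$ is normalized because
$\sum u_n=0$, and $E_{k+q}=QE_k$ because $u_k$ is periodic. The Leibniz rule and
the identity $E_kD=E_{k+1}+E_ku_k$ give
\begin{equation}\label{step}
F_n(D-u_n)=\sum_kE_k\bigl(a_n^{k-1}+u_ka_n^k-a_n^ku_n-(a_n^k)'\bigr).
\end{equation}
By (\ref{ode}) the right side is $F_{n+1}$ for $0\leq n<q$. Hence $F_n=PE_n$ for
$0\leq n\leq q$. For $n=q$, in view of (\ref{close}), this says that
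$$PQ=F_q=QP+\hbar.$$
For $n<q$ apply $PE_n=F_n$ to $1\in\mathbb C[z]$. The polynomials
$v_k=E_k\cdot1$ are monic of degree $k$ and satisfy $v_{k+q}=Q\cdot v_k$, and we
get
$$P\cdot v_n=\sum_kv_k\,a_n^k(0)=\sum_kv_k\,m_n^k.$$
This is (\ref{comp}), and Theorem \ref{main} is proved.\qed

\medskip
The next statement shows that Theorem \ref{main} cannot be improved.

\begin{thm}\label{sharp}
Suppose that $\sigma$ has $q$ distinct eigenvalues. Let $M$ be a companion
matrix of a pair $(P,Q)$, where $[P,Q]=\hbar$ and $Q$ is normalized of order
$q$. Then $\gcd(p,q)=1$, and $(P,Q)$ is one of the $q$ pairs constructed above.
\end{thm}

Since $M\neq0$, we have $P\neq0$. Let $D^r\lambda(x)$ be the leading term of
$P$. The coefficient of $D^{r+q-1}$ in $[P,Q]$ is $-q\lambda'$, so $\lambda$ is
constant. Comparing leading terms in (\ref{comp}) gives $r=p$ and (\ref{eig}),
with all $c_i\neq0$. Let $d=\gcd(p,q)$. Every cycle of $i\mapsto i+p$ has length
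$q/d$, and by (\ref{eig}) the product of the $w_i$ along it is $\lambda^{q/d}$.
So $\sigma^{q/d}$ is scalar, and $\sigma$ has at most $q/d$ eigenvalues. Hence
$d=1$.

By (\ref{eig}), $\lambda$ is an eigenvalue of $\sigma$. Its eigenvector $(c_i)$
is unique up to a factor, which does not affect the rescaled $m_i^k$. So we may
again assume that $P$ and the $v_i$ are monic.

We now factor $Q$ in such a way that $E_n\cdot1=v_n$. Look for monic operators
$E_n=\sum_{k=0}^nD^ke_n^k$, $0\leq n\leq q$, with $E_q=Q$ given, and put
$e_n^{-1}=0$. For $0\leq n<q$ the relation $E_{n+1}=E_n(D-u_n)$ means that
$$u_n=e_n^{n-1}-e_{n+1}^n,\qquad
(e_n^k)'=e_n^{k-1}-e_{n+1}^k-e_n^ku_n\quad(0\leq k<n).$$
This system involves the known series $e_q^k$, but the same recursion solves it
for any initial values. We take for $e_n^k(0)$ the coefficients of $v_n$. Then
$Q=(D-u_0)\cdots(D-u_{q-1})$, and $\sum u_n=0$ since $Q$ is normalized.

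Put $E_{k+q}=QE_k$. Each $E_k$ is monic of order $k$, so there are unique
expansions $PE_n=\sum_kE_ka_n^k$, and they end with $a_n^{n+p}=1$. The relation
$PQ=QP+\hbar$ gives (\ref{close}). The identity (\ref{step}) gives the
differential equations (\ref{ode}) for all $k$, and in particular (\ref{u}).
Finally, (\ref{comp}) gives the initial values. Thus the $a_n^k$ solve our
Cauchy problem, which has only one solution. Theorem \ref{sharp} is
proved.\qed

\medskip
For example, $M(y)=\mathrm{diag}(y,2y)$ has $p=q=2$ and
$\sigma=\mathrm{diag}(1,2)$, and it is not a companion matrix: the leading
coefficient of $P$ would have to be both $1$ and $2$. The argument of \cite{S}
does not apply to such matrices, because the eigenvectors of $\sigma$ have zero
components.

We turn to operators whose coefficients are $s\times s$ matrices. They act on
$\mathbb C^s[z]$. We collect the basis vectors of degree $i$ as the columns of a
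matrix polynomial $v_i=c_iz^i+\cdots$ with invertible $c_i$. The companion
matrix is again defined by (\ref{comp}), where now the $m_i^k$ are $s\times s$
matrices.

\begin{thm}[\cite{S}, Theorem 2.6]\label{matrix}
Let the leading term of $z^{j-i}M_i^j(z^q)$ be $(\sigma\otimes I_s)z^p$, where
$\sigma$ has $q$ distinct eigenvalues. If $\gcd(p,q)=1$, then $M$ is a companion
matrix of $q$ different pairs of matrix operators with $[P,Q]=\hbar$ and $Q$
normalized of order $q$, and the $c_i$ can be taken scalar. If $\gcd(p,q)>1$,
there is no such pair.
\end{thm}

Here $m_i^{i+p}=w_iI_s$, so the rescaling involves only scalars. In the rest of
the proof of Theorem \ref{main} we never interchanged two coefficients. That
proof therefore applies as written, with $1$ read as $I_s$. If
$d=\gcd(p,q)>1$, we argue as in Theorem \ref{sharp}: the leading coefficient
$\lambda$ of $P$ is a constant matrix obeying (\ref{eig}), so $\lambda^{q/d}$
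equals $I_s$ times the product of the $w_i$ along any cycle. Then $\sigma^{q/d}$
is scalar, which is impossible.\qed

\section{Difference operators}

The discrete counterpart of Theorem \ref{main} is Theorem 3.5 of \cite{S}. It
concerns the equation $KL=\kappa LK$, $\kappa\neq0$, for difference operators,
that is, for linear maps of $\mathbb C[z,z^{-1}]$ with finitely many non-zero
diagonals in the basis $z^k$. The entries of $M$ are now Laurent polynomials.

In this case no equation has to be solved. Take any non-zero constants $c_i$,
put $v_i=c_iz^i$ for $0\leq i<q$, let $L$ be multiplication by $z^q$, and define
$$KL^rv_i=\kappa^rL^r\sum_jM_i^j(L)v_j,\qquad r\in\mathbb Z.$$
The maps $K$ and $L^{\pm1}$ shift exponents by bounded amounts, so they are
difference operators. The formula shows that $KL=\kappa LK$, and the case $r=0$
shows that $M$ is the companion matrix. We do not treat the separate problem of
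deforming a given commuting pair of difference operators.

\section{Quantization}

Fix coprime $p\geq1$ and $q\geq2$. Consider scalar pairs with $[P,Q]=\hbar$,
where $P$ has order $p$ and $Q$ is normalized of order $q$. As in the proof of
Theorem \ref{sharp}, the leading coefficient $\lambda$ of $P$ is constant and
(\ref{eig}) holds. Hence $\sigma$ has characteristic polynomial $t^q-\lambda^q$,
and its eigenvalues are distinct. Changing the $v_i$ conjugates $M$ by an
arbitrary constant invertible lower triangular matrix. Theorems \ref{main} and
\ref{sharp} now give Schwarz's description of the moduli space.

\begin{cor}
These pairs correspond bijectively to the data $(M,\lambda)$, where $M$ is taken
up to triangular conjugation, the leading term $\sigma z^p$ has $q$ distinct
eigenvalues, and $\lambda$ is an eigenvalue of $\sigma$. In particular, the
moduli space is the same for all $\hbar$.
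\end{cor}

To quantize a commuting pair, one keeps the initial values in (\ref{ode}) and
switches on $\hbar$. It appears in a single equation, the one for $a_{q-1}^0$,
as an additive constant. It follows that all Taylor coefficients of $P$ and $Q$
are polynomials in $\hbar$. By Cauchy's existence theorem for holomorphic
systems, the series converge near $x=0$.

As an example take $p=1$, $q=2$ and
$M(y)=\left(\begin{smallmatrix}0&1\\y&0\end{smallmatrix}\right)$. The unknowns
are $b_0$, $b_1$ and $a=a_1^0$, and they vanish at $x=0$. With
$u=u_0=-u_1=(b_0-b_1)/2$, the system is
$$b_0'=-a,\qquad b_1'=a,\qquad a'=2ua-\hbar.$$
Hence $b_0=u$ and $u'-u^2=\hbar x$. We obtain the Airy pair
$$P=(D-u)+b_0=D,\qquad Q=(D-u)(D+u)=D^2+\hbar x.$$

\section{Flat connections}

In the scalar case define a matrix $M(x,y)$ by
$\sum_jM_n^j(x,z^q)z^j=\sum_ka_n^k(x)z^k$, so that $M(0,y)$ is the rescaled
companion matrix. Let $U$ be the $q\times q$ matrix with entries $U_n^n=u_n$,
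$U_n^{n+1}=1$, $U_{q-1}^0=y$, and zeros elsewhere. Then (\ref{ode}) takes the
form
$$\partial_xM=[M,U]-\hbar\,\partial_yU,\qquad\text{that is,}\qquad
[\partial_x+U,\ \hbar\,\partial_y-M]=0.$$

It is well known that the string equation leads to a flatness condition of this
kind. This is due to Moore \cite{M}; see \cite{BBE} for general $q$ and \cite{T}
for $q=2$, where the case $\hbar=0$ is the Mumford system \cite{MUM}. Our $U$ is
the Lax matrix in the diagonal gauge of Drinfeld and Sokolov \cite{DS}, which
corresponds to the factorization of $Q$ studied in \cite{KW}. A chain of first
order factors that closes up to an additive constant, as in (\ref{close}), is
familiar from the dressing chain of Veselov and Shabat \cite{VS}.

What we add is the use of this equation to prove Schwarz's theorem. In the
diagonal gauge (\ref{u}) expresses the $u_n$ linearly through $M$. The flatness
condition is then a Cauchy problem with no constraint on the lower coefficients
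of $M(0,y)$, and this freedom of the initial value is the assertion of the
theorem.

\end{document}
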